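\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{res}[prop]{Result}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\rem}{\noindent{\bf Remark.}\ }
\newcommand{\eop}{\hfill$\Box$\par\vskip 0.3cm}
\newcommand{\CE}{{\rm CE}}
\newcommand{\MIP}{{\rm MIP}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Real powers preserving nonnegativity of matrices\\ with nonnegative spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Key words.} Critical exponent, generalized doubly nonnegative matrices,
real powers, cyclic bidiagonal matrices, index of primitivity, divided differences.

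\smallskip
{\bf AMS subject classification.} 15B48, 15A16, 41A17\par}

\begin{abstract}
A matrix is generalized doubly nonnegative if it is entrywise nonnegative,
diagonalizable, and has nonnegative eigenvalues. The critical exponent $\CE_n$
is the threshold beyond which all real powers of all such $n\times n$ matrices
are entrywise nonnegative. The known upper bound for $\CE_n$ is quadratic in $n$.
We prove that the true growth is linear: $2n-4\le \CE_n\le Cn$ for an absolute
constant $C$. The upper bound holds for all nonnegative matrices with spectrum
in the sector $|\arg z|\le\pi/4$. The lower bound is the exact threshold for
cyclic bidiagonal matrices. We also settle the two conjectures of Han, Johnson
and Paparella on this class: $\CE_4=4$, and $\CE_n$ exceeds the largest index of
primitivity minus one for all $n\ge4$. Whether $\CE_n=2n-4$ for $n\ge5$ remains open.
\end{abstract}

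\section{Motivation}

Every positive integer power of an entrywise nonnegative matrix $A$ is
nonnegative. If the eigenvalues of $A$ are nonnegative as well, the powers
$A^t$ make sense for real $t$, but they can have negative entries. In this paper
we ask how large $t$ must be, in terms of the order $n$ alone, for this not to
happen.

For symmetric matrices the answer is known. A symmetric, nonnegative definite,
entrywise nonnegative matrix is called {\em doubly nonnegative}. Johnson, Lins
and Walch~\cite{JLW} showed that a threshold depending only on $n$ exists for
such matrices and conjectured that it equals $n-2$, the value found by
FitzGerald and Horn~\cite{FH} for entrywise powers. Guillot, Khare and
Rajaratnam~\cite{GKR} deduced the conjecture from a theorem of Micchelli and
Willoughby~\cite{MW}. That theorem expresses $f(A)$ as a nonnegative combination
of divided differences of $f$ at the eigenvalues of $A$, and it depends on
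symmetry. The analogous question for totally nonnegative matrices is studied by
Xie~\cite{Xie}.

Han, Johnson and Paparella~\cite{HJP} removed the symmetry assumption. They call
$A$ {\em generalized doubly nonnegative\/} (GDN) if it is entrywise nonnegative,
diagonalizable, and has nonnegative eigenvalues. The {\em critical exponent\/}
$\CE_n$ is the least $c\ge0$ such that $A^t\ge0$ for every GDN matrix $A$ of
order $n$ and every $t>c$. By counting zeros of exponential sums, they proved
\begin{equation}\label{old}
 n-2\;\le\;\CE_n\;\le\;
 \begin{cases}(n^2-3n+4)/2, & n \text{ odd},\\ (n^2-2n)/2, & n\text{ even}.\end{cases}
\end{equation}
They raised the lower bound to $n-1$ for odd $n\ge3$, which gives $\CE_3=2$, and
found numerically that $\CE_n$ exceeds $3.99$, $5.99$, $6.99$, $8.99$ for
$n=4,5,6,7$. As far as we know, these bounds have not been improved. Let $\MIP_n$
be the largest index of primitivity of an irreducible GDN matrix of order $n$.
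Section~4 of~\cite{HJP} conjectures that $\CE_4=4$ and that $\MIP_n-1<\CE_n$, and
asks whether $\CE_n=2n-4$.

Our starting point is the treatment of triangular matrices by Bharali and
Holtz~\cite{BH}. They expand an entry of $f(A)$ over the paths in the graph of $A$,
each path contributing a divided difference of $f$, and they isolate a single
divided difference by taking $A$ bidiagonal. Only boundedly many nodes occur,
because a path cannot be longer than the order of the matrix. We carry this idea
over to graphs with cycles, where up to about $2n$ nodes are needed. If a
bidiagonal matrix is closed up into a cycle, each entry of $f(A)$ is a
combination of just two divided differences. For a general matrix, we sort the
walks by their largest vertex, and Newton's interpolation formula then bounds all
long walks by those of length less than $2n$. Together with a zero count and an
averaging argument, this gives the following:
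\begin{itemize}
\item $\CE_n\ge 2n-4$ for every $n$, and in particular $\CE_4=4$;
\item $\MIP_n\le 2n-4$, and hence $\MIP_n-1<\CE_n$, for every $n\ge4$;
\item $\CE_n\le Cn$, where $C$ is an absolute constant.
\end{itemize}
Thus both conjectures are settled and the order of growth of $\CE_n$ is
determined. We do {\em not\/} prove that $\CE_n=2n-4$ for $n\ge5$. Our constant $C$
is large and we have not computed it, so~\eqref{old} remains the better upper
bound for small $n$.

\section{Outline}

Section~\ref{sec_prelim} collects the facts about divided differences that weneed. In Section~\ref{sec_cyc}, we compute functions of cyclic bidiagonal
matrices and show that the critical exponent of this subclass is exactly $2n-4$.
Section~\ref{sec_prim} deals with the index of primitivity. The linear upper
bound, which is the main result and does not depend on Sections~\ref{sec_cyc}
and~\ref{sec_prim}, occupies Section~\ref{sec_up}. Some questions that remain are
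gathered in Section~\ref{sec_next}.

\section{Notation}

Inequalities between matrices, and absolute values of matrices, are understood
entrywise. We write $\sigma(A)$ for the spectrum of $A$ and $\varrho(A)$ for its
spectral radius, and we set
$$ {\cal S}:=\{0\}\cup\{z\ne0\;:\;|\arg z|\le\pi/4\}. $$
If $A$ is nonsingular and $\sigma(A)\subset{\cal S}$, then $A^z:=\exp(z\log A)$,
with the principal logarithm. If $A$ is singular, then
$A^t:=\lim_{\eps\downarrow0}(A+\eps I)^t$. The Jordan form shows that this limit
exists, and is the usual matrix power, when $t>n-1$, and also when $t>0$ and $A$
is diagonalizable. So in proving that $A^t\ge0$ we may always replace $A$ by
$A+\eps I$.

The graph of $A=(a_{ij})\ge0$ has an edge from $i$ to $j$ when $a_{ij}>0$. The
{\em weight\/} of a walk is the product of the entries along it, so that
$(A^m)_{ij}$ is the total weight of the walks of length $m$ from $i$ to $j$. The
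{\em index of primitivity\/} of $A$ is the least $m\ge1$ with $A^m>0$.

\section{Preliminaries}\label{sec_prelim}

We denote by $f[X]=f[x_1,\ldots,x_k]$ the divided difference of $f$ at a list $X$
of $k$ nodes, and we put $P_X(z):=\prod_s(z-x_s)$. The following facts are
standard (see, e.g.,~\cite{deBoor}). If $f$ is a polynomial, then
\begin{equation}\label{contour}
 f[X]=\frac1{2\pi\ii}\oint\frac{f(z)}{P_X(z)}\,dz,
\end{equation}
the contour enclosing all the nodes. If the nodes are real and $f$ is real and
smooth, then
\begin{equation}\label{mvt}
 f[X]=f^{(k-1)}(\xi)/(k-1)!\qquad\text{for some }\xi\in[\min X,\max X].
\end{equation}
If $X$ and $Y$ have no node in common, then
\begin{equation}\label{split}
 f[X,Y]=(f/P_Y)[X]+(f/P_X)[Y].
\end{equation}

The model for our arguments is the following theorem. It is stated in~\cite{BH}
for entire functions.

\begin{res}[{\cite[Theorem~6]{BH}}]
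An entire function $f$ maps nonnegative upper-triangular matrices of order $n$ to
nonnegative matrices if and only if its divided differences at $n$ or fewer
nonnegative nodes are nonnegative.
\end{res}

By~\eqref{mvt}, the divided differences of $x^t$ at $k$ or fewer positive nodes
are nonnegative as soon as $t\ge k-2$ and $t\ge0$. This accounts for the
threshold $n-2$ in the triangular case. We will also use the classical bound on
zeros of exponential sums.

\begin{res}[{\cite[Part~V]{PS}}]\label{descartes}
A real function $\sum_{p=1}^r c_p\lambda_p^x$, with all $\lambda_p>0$, either
vanishes identically or has at most $r-1$ real zeros, counted with multiplicity.
\end{res}

\section{Preserving nonnegativity of cyclic bidiagonal matrices}\label{sec_cyc}

Let $n\ge3$. A {\em cyclic bidiagonal matrix\/} is a matrix of the form
\begin{equation}\label{cyc}
 A=\left[\begin{array}{cccc}
 d_1&a_1&&\\ &d_2&\ddots&\\ &&\ddots&a_{n-1}\\ a_n&&&d_n
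 \end{array}\right].
\end{equation}
The numerical examples of orders $4$, $5$ and $6$ that give the lower bounds
quoted from~\cite{HJP} have this form. Put $w:=a_1\cdots a_n$. Given $i$ and $j$,
let $\gamma=(i,i+1,\ldots,j)$ be the path from $i$ to $j$, with indices taken
modulo $n$ and $\gamma=(i)$ if $i=j$. Let $|\gamma|$ be its number of vertices,
$a_\gamma$ its weight, and $d_\gamma$ the list $(d_i,\ldots,d_j)$.

\begin{prop}\label{formula}
Let $A$ be a real matrix of the form~\eqref{cyc} with real eigenvalues
$\lambda_1,\ldots,\lambda_n$, and let $f$ be smooth on an interval containing
all the $d_k$ and $\lambda_k$. Then
\begin{eqnarray}
 f(A)_{ij}&=&a_\gamma\bigl(f[d_\gamma]+w\,f[d_\gamma,\lambda_1,\ldots,\lambda_n]\bigr)
 \label{two}\\
 &=&a_\gamma\,\Bigl(f(x)\prod_{k\notin\gamma}(x-d_k)\Bigr)[\lambda_1,\ldots,\lambda_n].
 \label{one}
\end{eqnarray}
\end{prop}

\prf By Hermite interpolation, we may assume that $f$ is a polynomial. Let
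$P(z):=\prod_k(z-d_k)$, so that the characteristic polynomial of $A$ is
$\chi=P-w$. For large $|z|$, expand $(zI-A)^{-1}$ in powers of the off-diagonal
part of $A$. A walk from $i$ to $j$ that uses no loops consists of $\gamma$ and
some number $r$ of full turns. Hence
$$
 \bigl((zI-A)^{-1}\bigr)_{ij}
 =\frac{a_\gamma}{P_{d_\gamma}}\sum_{r\ge0}\Bigl(\frac wP\Bigr)^r
 =\frac{a_\gamma P}{P_{d_\gamma}\,\chi}
 =a_\gamma\Bigl(\frac1{P_{d_\gamma}}+\frac{w}{P_{d_\gamma}\,\chi}\Bigr).
$$
Multiply by $f(z)$, integrate over a large circle, and use~\eqref{contour}. \eop

\begin{thm}\label{thm_cyc}
Let $n\ge3$ and $t>0$. The inequality $A^t\ge0$ holds for all cyclic bidiagonal
GDN matrices of order $n$ if and only if $t$ is an integer or $t\ge2n-4$.
\end{thm}

\prf {\em Sufficiency:} Integer powers are nonnegative, so let $t\ge2n-4$ and
$f(x):=x^t$. We may assume that all the $d_k$ and $\lambda_k$ are positive. All
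divided differences of $f$ at $2n-2$ or fewer positive nodes are nonnegative. If
$|\gamma|\le n-2$, then~\eqref{two} gives $f(A)_{ij}\ge0$. If $|\gamma|=n$,
then~\eqref{one} does. If $|\gamma|=n-1$, let $d$ be the diagonal entry missed by
$\gamma$, and let $\lambda_n=\varrho(A)$, so that $\lambda_n\ge d$. Writing
$x-d=(x-\lambda_n)+(\lambda_n-d)$ in~\eqref{one}, we get
$$
 f(A)_{ij}=a_\gamma\bigl(f[\lambda_1,\ldots,\lambda_{n-1}]
 +(\lambda_n-d)f[\lambda_1,\ldots,\lambda_n]\bigr)\ge0.
$$

{\em Necessity:} Put $k:=n-2$. If $A^t\ge0$, then $A^{t+1}\ge0$. It is therefore
enough to find a counterexample for each $t\in(2k-1,2k)$. Fix such a $t$ and a
number $\beta$ with $0<\beta<t-2k+1$. For small $\eps>0$, take in~\eqref{cyc}
$$
 (d_1,\ldots,d_n)=(\eps,2\eps,\ldots,k\eps,1,2),\qquad
 a_1=\cdots=a_{n-1}=1,\qquad a_n=w=\eps^{k+\beta}.
$$
As $\eps\to0$, we have
$$
 \chi(z)\to z^k(z-1)(z-2),\qquad
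 \eps^{-k}\chi(\eps u)\to2(u-1)(u-2)\cdots(u-k).
$$
So for small $\eps$ the matrix $A$ has $n$ distinct positive eigenvalues, and is
GDN. They satisfy $\lambda_s/\eps\to s$ for $s\le k$, $\lambda_{n-1}\to1$ and
$\lambda_n\to2$.

Apply~\eqref{two} to $f(x)=x^t$ and the $(1,k)$ entry. The first term is
$$ f[\eps,\ldots,k\eps]=\eps^{t-k+1}f[1,\ldots,k]=o(w). $$
The nodes of the second term form a list $X$ of $2k$ nodes of exact order $\eps$
and the list $Y=(\lambda_{n-1},\lambda_n)$. By~\eqref{mvt},
$(f/P_Y)[X]=O(\eps^{t-2k+1})\to0$. On the other hand, $(f/P_X)[Y]$ tends to the
divided difference of $x^{t-2k}$ at the nodes $1$ and $2$. By~\eqref{split},
$$ (A^t)_{1k}=w\,\bigl(2^{t-2k}-1+o(1)\bigr), $$
which is negative for small $\eps$. \eop

Since the upper bound in~\eqref{old} equals $4$ when $n=4$, we obtain the first
of the two conjectures.

\begin{corol}\label{lower}
$\CE_n\ge2n-4$ for all $n\ge2$, and $\CE_4=4$.
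\end{corol}

\section{The index of primitivity}\label{sec_prim}

It is shown in~\cite{HJP} that $\MIP_n\le2n-3$, by proving that a GDN matrix of
rank at least two has at least two positive diagonal entries. For the second
conjecture we need to gain one unit.

\begin{thm}\label{thm_prim}
If $n\ge4$, then $A^{2n-4}>0$ for every irreducible GDN matrix $A$ of order $n$.
Consequently, $\MIP_n-1<\CE_n$ for all $n\ge4$.
\end{thm}

\prf An irreducible nonnegative matrix of rank one is positive, so assume that
$A$ has at least two positive eigenvalues. Then the second elementary symmetric
function of the eigenvalues, $\sum_{p<q}(a_{pp}a_{qq}-a_{pq}a_{qp})$, is positive.
Hence at least two vertices carry loops, and $A$ is primitive.

Put $k:=n-2$, and suppose that $(A^{2k})_{ij}=0$. Write $\delta(\cdot,\cdot)$ for
the directed distance in the graph of $A$. Every vertex $a$ with a loop satisfies
$\delta(i,a)+\delta(a,j)\ge2k+1$. Let $a$ be such a vertex with $\delta(i,a)$
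minimal. There are at most $k$ loopless vertices, so $\delta(i,a)\le k$, while
$\delta(a,j)\le k+1$. It follows that $\delta(i,a)=k$. So there are exactly $k$
loopless vertices, and they lie at distances $0,1,\ldots,k-1$ from $i$. By the
same argument for $A^T$, their distances to $j$ are also $0,1,\ldots,k-1$, in
some order.

Let $v$ be the vertex with $\delta(i,v)=k-2$. Then $(A^m)_{iv}$ is zero for
$0\le m\le k-3$ and positive for $m=k-2$. It is zero for $m=k-1$: along a walk of
that length from $i$ to $v$, exactly one step would leave the distance from $i$
unchanged, and that step would be a loop at a loopless vertex. It is also zero
for $m=m^*:=2k-\delta(v,j)\ge k+1$, because $(A^{2k})_{ij}=0$.

Let $\phi(x)=\sum c_p\lambda_p^x$, summed over the positive eigenvalues, be the
function that equals $(A^x)_{iv}$ for $x>0$. It is positive for large $x$, since
$A$ is primitive. It has at least three zeros in $[k-1,\infty)$, counted with
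multiplicity, for otherwise it would be negative on $(k-1,m^*)$, an interval that
contains the integer $k$. If $\phi(k-2)>0$, then the number of zeros in
$(k-2,\infty)$ is even, hence at least four.

If $A$ is nonsingular, then $\phi(0)=(A^0)_{iv}$ as well, and we have found
$(k-2)+4=n$ zeros. If $A$ is singular, then $\phi$ has at most $n-1$ terms, and we
have found $(k-3)+4=n-1$ zeros when $k\ge3$, and $3=n-1$ zeros when $k=2$. Either
case contradicts Result~\ref{descartes}. The last assertion now follows from
Corollary~\ref{lower}. \eop

\rem The restriction $n\ge4$ is needed. For $n=2$ and $n=3$, the values given
in~\cite{HJP} satisfy $\MIP_n-1=\CE_n$.

\section{Preserving nonnegativity of matrices with spectrum in a sector}\label{sec_up}

We now turn to the upper bound. For any $x$,
\begin{equation}\label{bridge}
 (A^t)_{ij}=\sum_{k=1}^nH_k(x),\qquad\text{where}\quad
 H_k(x):=(A^x)_{ik}\,(A^{t-x})_{kj}.
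\end{equation}
The first factor of $H_k$ is nonnegative when $x$ is a nonnegative integer, and
the second when $t-x$ is. So, on $(0,t)$, the function $H_k$ cannot stay negative
on an interval of length greater than $1$. We will show that $H_k$ oscillates too
slowly for such short intervals to outweigh the rest, and then
average~\eqref{bridge} over $x$. The averaging produces an error that is
exponentially small in $t$. The difficulty is that the entries of $A$ may be of
wildly different sizes, so this error must be compared with the correct scale for
each individual entry. The first two subsections identify that scale.

Throughout this section, except in the statement of Theorem~\ref{thm_main} and
its corollaries, we assume that
\begin{equation}\label{standing}
 t\ge100n,\qquad A\ge0,\qquad a_{kk}>0\ \text{ for all }k,\qquad
 \sigma(A)\subset{\cal S}\setminus\{0\}.
\end{equation}
Put $\Lambda:=(t/n)^n$. For nonnegative numbers or matrices, we write
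$X\preceq Y$ if $X\le\Lambda^cY$ with an absolute constant $c$. Since
$t\le\Lambda^2$ and $e^n\le\Lambda$, this notation absorbs all factors of the form
$t^{O(1)}e^{O(n)}$.

\subsection{Sorting walks by their largest vertex}

Let $A_k$ be the leading principal submatrix of $A$ of order $k$, let $\chi_k$ be
its characteristic polynomial, with $\chi_0:=1$, and let $\rho_k:=\varrho(A_k)$.
Then $0<\rho_1\le\cdots\le\rho_n$. We first choose a good numbering of the
vertices, using Tur\'an's second main theorem on power sums.

\begin{res}[{\cite{ST}; see also~\cite[Chapter~5]{Mont}}]\label{turan}
Let $z_1,\ldots,z_n$ be complex numbers with $\max_s|z_s|=1$, and let $q\ge0$ be
an integer. Then
$$ \max_{q<l\le q+n}\Bigl|\sum_{s=1}^n z_s^l\Bigr|\ge\Bigl(\frac{n}{8e(q+n)}\Bigr)^n. $$
\end{res}

\begin{lem}\label{order}
The vertices can be numbered so that, for each $k$, there is an integer
$l_k\in(t/2,\,t/2+n]$ with $(A^{l_k})_{kk}\succeq\rho_k^{l_k}$.
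\end{lem}

\prf We assign the labels $n,n-1,\ldots,1$ in turn. Suppose that $k$ vertices are
still unlabelled, and let $B$ be the principal submatrix that they determine.
Apply Result~\ref{turan} with $q=\lfloor t/2\rfloor$ to the eigenvalues of
$B/\varrho(B)$, padded with zeros. This gives an integer $l\in(t/2,t/2+n]$ with
${\rm tr}\,B^l\succeq\varrho(B)^l$. Give the label $k$ to a vertex at which the
diagonal entry of $B^l$ is largest. Then $\rho_k=\varrho(B)$, and
$(A^l)_{kk}\ge n^{-1}{\rm tr}\,B^l$. \eop

We fix such a numbering. For a polynomial $p$, let
$$ \Phi_k(p):=p(A_k)-p(A_{k-1}), $$
where both terms are padded with zeros to order $n$, and the second is absent if
$k=1$. Let $D_k(m):=\Phi_k(z^m)$. The $(i,j)$ entry of $D_k(m)$ is the total weight
of the walks of length $m$ from $i$ to $j$ whose largest vertex is $k$. Define
$$
 E_k:=\sum_{m=0}^{2n-1}\rho_k^{-m}D_k(m),\qquad E(x):=\sum_{k=1}^n\rho_k^{\,x}E_k .
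$$
The matrix $E(x)$ is nonnegative for all real $x$, and it will be our measure of
the size of $A^x$. Its construction is similar in spirit to the expansions of
matrix powers in max-plus algebra~\cite{Nach,SS}.

\begin{lem}\label{newton}
$D_k(m)\preceq\rho_k^mE_k$ for all integers $m$ with $0\le m\le t$.
\end{lem}

\prf The polynomial $\chi_k\chi_{k-1}$ has $2k-1$ roots
$\zeta_1,\zeta_2,\ldots$, all of modulus at most $\rho_k$. By the Cayley--Hamilton
theorem, $\Phi_k$ vanishes on its multiples. Newton's interpolation formula
therefore gives
$$
 D_k(m)=\sum_{p=0}^{2k-2}z^m[\zeta_1,\ldots,\zeta_{p+1}]\;
 \Phi_k\bigl((z-\zeta_1)\cdots(z-\zeta_p)\bigr).
$$
The divided difference here is a sum of $\binom mp$ monomials of degree $m-p$ in
the nodes, so its modulus is at most $\binom mp\rho_k^{m-p}$. The modulus of the
matrix factor is at most
$\sum_{s\le p}\binom ps\rho_k^{p-s}D_k(s)\le(2\rho_k)^pE_k$. It remains to note that
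$\sum_{p\le2n}2^p\binom mp\le4^n(et/2n)^{2n}=e^{2n}\Lambda^2$. \eop

\begin{lem}\label{semigroup}
$E(x)E(y)\preceq E(x+y)$ for all real $x,y\ge2n$.
\end{lem}

\prf The product $E(x)E(y)$ is a sum of $4n^4$ terms
$\rho_k^{x-m}\rho_l^{y-m'}D_k(m)D_l(m')$ with $m,m'<2n$. Let $s:=\max(k,l)$.
Concatenation of walks gives $D_k(m)D_l(m')\le D_s(m+m')$. The exponents $x-m$ and
$y-m'$ are positive, so the term is at most $\rho_s^{x+y-m-m'}D_s(m+m')$. By
Lemma~\ref{newton}, this is $\preceq\rho_s^{x+y}E_s$. \eop

\subsection{Bounding complex powers}

The next lemma is the only place where the sector is used. The constant $4/5$ is
chosen to be slightly larger than $\pi/4$.

\begin{lem}\label{complex}
Let $z=x+\ii y$, where $2n\le x\le t-2n$ and $x$ is at distance at least $1/4$
from $\Z$. Then $|A^z|\preceq e^{4|y|/5}E(x)$.
\end{lem}

\prf Put $M:=\lfloor x\rfloor$. We claim that, if $\arg\zeta=\pm4/5$, then
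\begin{equation}\label{resolvent}
 \bigl|A^{M+1}(A-\zeta I)^{-1}\bigr|\preceq
 \sum_{l=1}^n\frac{\rho_l^{M+1}}{\rho_l+|\zeta|}\,E_l .
\end{equation}
Let $k$ be the largest index with $\rho_k\le|\zeta|/2$, and let $k:=0$ if there is
none. Put $q:=\chi_n\chi_k$ and $N:=\deg q\le2n$. Each root $\mu$ of $q$ lies in
${\cal S}$ or in the disc $|\mu|\le|\zeta|/2$. Hence
$|\zeta|+|\mu|\le K|\zeta-\mu|$ with an absolute constant $K$.

Consider the two polynomials
$$
 p_1(u):=u^{M+1}\,\frac{1-q(u)/q(\zeta)}{u-\zeta},\qquad
 p_2(u):=u^{M+1-N}\,\frac{u^N-\zeta^Nq(u)/q(\zeta)}{u-\zeta}.
$$
Both agree with $u^{M+1}/(u-\zeta)$ at the roots of $q$, with multiplicities. So
$p_2(A)=A^{M+1}(A-\zeta I)^{-1}$, and $p_1(A_k)=p_2(A_k)$ if $k\ge1$. Therefore
\begin{equation}\label{hotcold}
 A^{M+1}(A-\zeta I)^{-1}=\sum_{l\le k}\Phi_l(p_1)+\sum_{l>k}\Phi_l(p_2).
\end{equation}
The moduli of the coefficients of the polynomial $v\mapsto q(\zeta v)/q(\zeta)$
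sum to at most $K^{2n}$. When a polynomial vanishing at $v=1$ is divided by $v-1$,
the coefficients of the quotient are partial sums of the original ones. Thus
$$
 p_1(u)=\zeta^M\sum_{m=M+1}^{M+N}c_m\,(u/\zeta)^m,\qquad
 p_2(u)=\zeta^M\sum_{m=M+1-N}^{M}c_m\,(u/\zeta)^m,\qquad |c_m|\le1+K^{2n}.
$$
All the exponents $m$ lie in $[0,t]$, so Lemma~\ref{newton} applies. For $l\le k$
we have $\rho_l\le|\zeta|/2$, and we get
$|\Phi_l(p_1)|\preceq\rho_l^{M+1}|\zeta|^{-1}E_l$. For $l>k$ we have
$|\zeta|<2\rho_l$, and we get $|\Phi_l(p_2)|\preceq\rho_l^{M}E_l$. Substituting
into~\eqref{hotcold} proves~\eqref{resolvent}.

Since $-1<\re(z-M-1)<0$, Cauchy's formula gives
$$
 A^z=\frac1{2\pi\ii}\int\zeta^{z-M-1}A^{M+1}(\zeta I-A)^{-1}\,d\zeta ,
$$
the integral being taken over the positively oriented boundary of the sector
$|\arg\zeta|\le4/5$. On this boundary,
$|\zeta^{z-M-1}|\le e^{4|y|/5}|\zeta|^{x-M-1}$. The lemma now follows
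from~\eqref{resolvent} and the identity
$$
 \int_0^\infty r^{x-M-1}\,\frac{\rho^{M+1}}{\rho+r}\,dr=\frac{\pi\rho^{\,x}}{\sin\pi(x-M)},
$$
in which the sine is at least $1/\sqrt2$. \eop

\subsection{Functions that are negative only on short intervals}

We need three facts about analytic functions. The first is Cartan's estimate for
the minimum modulus, with its parameter $\eta$ set equal to $1/64$.

\begin{res}[{\cite[Chapter~I, Theorem~11]{Levin}}]\label{cartan}
Let $f$ be holomorphic for $|z|\le2eR$, with $f(0)=1$ and $|f|\le B$ there. Then
$|f(z)|\ge B^{-8}$ for all $|z|\le R$ outside a family of discs whose radii sum to
at most $R/16$.
\end{res}

The second is a routine Phragm\'en--Lindel\"of argument.

\begin{lem}\label{strip}
Let $H$ be entire of exponential type, and let $0\le\beta\le2$. If
$|H(z)|\le Be^{\beta|\im z|}$ on two vertical lines at distance $1$, then
$|H(z)|\le e^2Be^{\beta|\im z|}$ between them.
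\end{lem}

\prf Fix $z_0$ between the lines. The function $H(z)e^{(z-z_0)^2}$ tends to zero at
infinity in the strip. On the two lines its modulus is at most
$Be^{\beta|\im z_0|}e^{1+\beta u-u^2}$, where $u:=|\im(z-z_0)|$. Since
$\beta u-u^2\le1$, the maximum principle gives the claim. \eop

The third is the averaging step. Its proof combines a truncated form of the
interpolation formula behind Bernstein's inequality~\cite[Chapter~11]{Boas} with a
Wirtinger-type estimate of the kind used in irregular sampling~\cite{Groch}.

\begin{lem}\label{average}
Let $L\ge6$. Let $H$ be entire and real on the real axis, and suppose that
$$ |H(z)|\le Be^{8|\im z|/5}\qquad\text{for }|\re z|\le4L. $$
Suppose also that $H$ is not negative throughout any subinterval of $[-L,L]$ of
length greater than $1$. Then $h(z):=H(z)e^{-z^2/(10L)}$ satisfies
$$
 \int_{-L}^Lh\;\ge\;0.19\int_{-L}^L|h|\;-\;O\bigl(LBe^{-L/10}\bigr),
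$$
with an absolute implied constant.
\end{lem}

\prf Put $\tau:=9/5$ and $\eps:=Be^{-L/10}$. For $|\re z|\le4L$ and $|\im z|\le L$,
we have
\begin{equation}\label{hbound}
 |h(z)|\le B\exp\Bigl(\frac{17}{10}\,|\im z|-\frac{(\re z)^2}{10L}\Bigr).
\end{equation}
Choose an odd multiple $T$ of $\pi/(2\tau)$ in $[2L,3L]$. For $x\in[-L,L]$,
integrate
$$ \frac{h(z)}{(z-x)^2\,\sin\tau(z-x)} $$
around the rectangle $|\re z-x|\le T$, $|\im z|\le L$. On its boundary,
$|z-x|\ge L$ and $|\sin\tau(z-x)|\ge e^{\tau|\im z|}/4$. Moreover,
$L\le|\re z|\le4L$ on the vertical sides. By~\eqref{hbound}, the integrand is at
most $4\eps/L^2$ in modulus on all four sides. The residue theorem gives
$$
 h''(x)=-\frac{\tau^2}3\,h(x)-\frac{2\tau^2}{\pi^2}
 \sum_{0<|m|<\tau T/\pi}\frac{(-1)^m}{m^2}\,h\Bigl(x+\frac{m\pi}\tau\Bigr)+O(\eps/L).
$$
The moduli of the coefficients on the right sum to at most $\tau^2$. Since
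$|h(x)|\le\eps$ for $L\le|x|\le4L$, integration yields
\begin{equation}\label{bernstein}
 \int_{-L}^L|h''|\le\tau^2\int_{-L}^L|h|+O(L\eps).
\end{equation}

Let $(p,q)$ be a component of the set $\{x\in(-L,L):h(x)<0\}$. Then $q-p\le1$. If
$h(p)=h(q)=0$, two integrations by parts give
$$
 \int_p^q|h|=\int_p^q\frac{(x-p)(q-x)}2\,h''(x)\,dx\le\frac18\int_p^q|h''|.
$$
Any other component has $L$ or $-L$ as an endpoint, and contributes $O(\eps)$
by~\eqref{hbound}. Hence
$$
 \int_{-L}^Lh\ge\int_{-L}^L|h|-\frac14\int_{-L}^L|h''|-O(\eps).
$$
Now use~\eqref{bernstein} and $1-\tau^2/4=0.19$. \eop

\subsection{The linear bound}

\begin{thm}\label{thm_main}
There is an absolute constant $C$ with the following property. If $A$ is a
nonnegative matrix of order $n$ with $\sigma(A)\subset{\cal S}$, then $A^t\ge0$ for
every real $t\ge Cn$.
\end{thm}

\prf We take $C\ge100$. After replacing $A$ by $A+\eps I$, we may
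assume~\eqref{standing}, and we number the vertices as in Lemma~\ref{order}. Fix
$i$ and $j$, and choose an index $v$ that maximizes $\rho_v^t(E_v)_{ij}$.
Multiplying $A$ by a positive scalar does not change the matrices $E_k$, so we may
assume that $\rho_v=1$. Put
$$ \Gamma:=E(t)_{ij},\qquad\text{so that}\quad\Gamma\le n\,(E_v)_{ij}. $$
Let $H_k$ be the entire functions defined in~\eqref{bridge}.

\smallskip
{\em Step 1: An upper bound for every $H_k$.} Two open arcs of length $1/2$ cannot
cover a circle of length $1$. Hence there is a real number $x_0$ such that both
$x_0$ and $t-x_0$ are at distance at least $1/4$ from $\Z$. Let
$$ {\cal X}:=(x_0+\Z)\cap[t/4-1,\;3t/4+1]. $$
For $x\in{\cal X}$, Lemma~\ref{complex} applies at both $x$ and $t-x$. Together
with Lemma~\ref{semigroup}, it gives
$$
 |H_k(x+\ii y)|\preceq e^{8|y|/5}E(x)_{ik}E(t-x)_{kj}\preceq e^{8|y|/5}\,\Gamma .
$$
Applying Lemma~\ref{strip} between consecutive points of ${\cal X}$, we obtain
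\begin{equation}\label{upperH}
 |H_k(z)|\preceq e^{8|\im z|/5}\,\Gamma\qquad\text{for }t/4\le\re z\le3t/4 .
\end{equation}
If $\Gamma=0$, then $(A^t)_{ij}=0$ by~\eqref{bridge}. From now on, let $\Gamma>0$.

\smallskip
{\em Step 2: A lower bound for $H_v$.} Put $a:=(E_v)_{iv}$ and $b:=(E_v)_{vj}$. A
walk counted by $(E_v)_{ij}$ splits, at its first visit to $v$, into a walk counted
by $a$ and a walk counted by $b$. Hence $\Gamma\le nab$, and $a,b>0$. For
$x\in{\cal X}$, Lemma~\ref{semigroup} gives
$$ E(x)_{iv}\,b\le E(x)_{iv}E(t-x)_{vj}\preceq\Gamma\preceq ab, $$
so $E(x)_{iv}\preceq a$. In the same way, $E(t-x)_{vj}\preceq b$. By
Lemmas~\ref{complex} and~\ref{strip}, the functions
$$ F(z):=(A^z)_{iv}/a,\qquad G(z):=(A^{t-z})_{vj}/b $$
satisfy $|F(z)|,|G(z)|\preceq e^{4|\im z|/5}$ for $t/4\le\re z\le3t/4$.

By the definition of $a$, there is an integer $m$ with $0\le m<2n$ and
$(A^m)_{iv}\ge a/(2n)$. Lemma~\ref{order} then gives
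$$ F(m+l_v)\ge(A^m)_{iv}(A^{l_v})_{vv}/a\succeq1 . $$
So $F(x_1)\succeq1$ at a real point $x_1$ with $|x_1-t/2|\le3n$. Similarly,
$G(x_2)\succeq1$ at a real point $x_2$ with $|x_2-t/2|\le3n$. Since $t\ge100n$, the
discs of radius $8en$ about $x_1$ and $x_2$ lie in the strip above, and
$|F|,|G|\preceq1$ on them.

Apply Result~\ref{cartan} with $R=4n$ to $F(x_1+z)/F(x_1)$ and to
$G(x_2+z)/G(x_2)$. In each case the exceptional discs meet the real axis in a set
of measure at most $n/2$. Consequently,
\begin{equation}\label{lowerH}
 |H_v|=ab\,|FG|\succeq\Gamma\quad
 \text{on a subset of }[t/2-n,\,t/2+n]\text{ of measure at least }n .
\end{equation}

\smallskip
{\em Step 3: Averaging.} Suppose that $H_k<0$ on an interval contained in $(0,t)$.
Neither factor of $H_k$ vanishes there, so one of them is negative on the whole
interval. The interval therefore misses $\Z$ or misses $t-\Z$, and its length is at
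most $1$. By~\eqref{upperH}, Lemma~\ref{average} applies to each function
$H_k(t/2+z)$, with $L:=t/16$ and $B\preceq\Gamma$. Sum the resulting inequalities
over $k$, use~\eqref{bridge}, and keep only the term $k=v$ among the nonnegative
terms on the right:
$$
 (A^t)_{ij}\int_{-L}^Le^{-x^2/(10L)}dx\;\ge\;
 0.19\int_{-L}^L|H_v(t/2+x)|\,e^{-x^2/(10L)}dx-O\bigl(nLBe^{-t/160}\bigr).
$$
We have $n\le L$, and the Gaussian factor is at least $e^{-n}$ for $|x|\le n$.
By~\eqref{lowerH}, the right-hand side is at least
$$ \Gamma\,\bigl(\Lambda^{-c}-\Lambda^{c}e^{-t/160}\bigr) $$
for an absolute constant $c$. With $r:=t/n$, this quantity is positive as soon as
$r>320\,c\log r$. That inequality holds for all $r\ge C$ if $C$ is large enough.
Then $(A^t)_{ij}>0$. \eop

The spectrum of a GDN matrix lies in ${\cal S}$, so Theorem~\ref{thm_main} and
Corollary~\ref{lower} determine the growth of the critical exponent.

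\begin{corol}
There is an absolute constant $C$ such that $2n-4\le\CE_n\le Cn$ for all $n\ge2$.
\end{corol}

Theorem~\ref{thm_main} also covers matrices with non-real eigenvalues, whose
entries are not controlled by Result~\ref{descartes}. Here is an example.

\begin{corol}
Let $P$ be a stochastic matrix of order $n$ whose diagonal entries are at least
$3/5$. Then $P^t$ is stochastic for every real $t\ge Cn$.
\end{corol}

\prf By Gershgorin's theorem, $\sigma(P)$ lies in the disc $|z-3/5|\le2/5$, which is
contained in ${\cal S}$. So $P^t\ge0$. The all-ones vector is fixed by $P$, and
hence by $P^t$. \eop

\section{Open problems and further ideas}\label{sec_next}

The main remaining question is whether $\CE_n=2n-4$ for $n\ge5$.
Theorem~\ref{thm_cyc} shows that a counterexample cannot be cyclic bidiagonal. The
first undecided case is $6\le\CE_5\le7$. The number $2n$ appears naturally in
Lemmas~\ref{newton}--\ref{complex}, but the factors $\Lambda^c$ lost there prevent
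our method from giving a sharp constant. An exact answer may require an analogue
of formula~\eqref{two} for arbitrary graphs.

The angle $\pi/4$ in Theorem~\ref{thm_main} was chosen for convenience, and it
would be interesting to find the best one. It cannot be raised to $2\pi/3$. Indeed,
the entries of the principal $t$th power of the cyclic permutation matrix of order
$3$ are $\frac13\bigl(1+2\cos\frac{2\pi(t-d)}3\bigr)$, $d=0,1,2$, and one of them is
negative for every non-integer $t$.

Finally, the sufficiency proof of Theorem~\ref{thm_cyc} works for every function
whose divided differences at $2n-2$ or fewer nonnegative nodes are nonnegative. We
do not know whether this condition, or the same condition with any larger number
of nodes depending only on $n$, guarantees $f(A)\ge0$ for all GDN matrices of order
$n$. A positive answer would free the theorem of Micchelli and Willoughby from its
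symmetry assumption.

\begin{thebibliography}{99}

\bibitem{BH} G.~Bharali and O.~Holtz, Functions preserving nonnegativity of
matrices, {\em SIAM J. Matrix Anal. Appl.} 30 (2008), 84--101.

\bibitem{Boas} R.~P. Boas, {\em Entire Functions}, Academic Press, New York, 1954.

\bibitem{deBoor} C.~de Boor, Divided differences, {\em Surv. Approx. Theory} 1
(2005), 46--69.

\bibitem{FH} C.~H. FitzGerald and R.~A. Horn, On fractional Hadamard powers of
positive definite matrices, {\em J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{Groch} K.~Gr\"ochenig, Reconstruction algorithms in irregular sampling,
{\em Math. Comp.} 59 (1992), 181--194.

\bibitem{GKR} D.~Guillot, A.~Khare and B.~Rajaratnam, The critical exponent
conjecture for powers of doubly nonnegative matrices, {\em Linear Algebra Appl.}
439 (2013), 2422--2427.

\bibitem{HJP} X.~Han, C.~R. Johnson and P.~Paparella, The critical exponent for
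generalized doubly nonnegative matrices, {\em Linear Multilinear Algebra} 65
(2017); arXiv:1407.7059.

\bibitem{JLW} C.~R. Johnson, B.~Lins and O.~Walch, The critical exponent for
continuous conventional powers of doubly nonnegative matrices, {\em Linear Algebra
Appl.} 435 (2011), 2175--2182.

\bibitem{Levin} B.~Ya. Levin, {\em Distribution of Zeros of Entire Functions},
revised edition, American Mathematical Society, Providence, 1980.

\bibitem{MW} C.~A. Micchelli and R.~A. Willoughby, On functions which preserve the
class of Stieltjes matrices, {\em Linear Algebra Appl.} 23 (1979), 141--156.

\bibitem{Mont} H.~L. Montgomery, {\em Ten Lectures on the Interface Between
Analytic Number Theory and Harmonic Analysis}, American Mathematical Society,
Providence, 1994.

\bibitem{Nach} K.~Nachtigall, Powers of matrices over an extremal algebra with
applications to periodic graphs, {\em Math. Methods Oper. Res.} 46 (1997), 87--102.

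\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, {\em Problems and Theorems in Analysis
II}, Springer, Berlin, 1976.

\bibitem{SS} S.~Sergeev and H.~Schneider, CSR expansions of matrix powers in max
algebra, {\em Trans. Amer. Math. Soc.} 364 (2012), 5969--5994.

\bibitem{ST} V.~T. S\'os and P.~Tur\'an, On some new theorems in the theory of
Diophantine approximations, {\em Acta Math. Acad. Sci. Hungar.} 6 (1955), 241--255.

\bibitem{Xie} W.~Xie, Critical exponents and spectral functions of totally
nonnegative matrices, preprint, arXiv:2611.28051, 2026.

\end{thebibliography}

\end{document}
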